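\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\un}{\underline}

\begin{document}
\title[Hochschild cohomology of $q$-Schur algebras]
{Hochschild cohomology of $q$-Schur algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions of all Hochschild cohomology groups of all blocks of
the $q$-Schur algebra $\mathcal S_q(d,d)$ over a field of positive
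characteristic, when $q$ is a root of unity of order at least $4$. There is no
restriction on the weight of the block. The generating function is an explicit
product of Poincar\'e series of Eilenberg--Mac Lane spaces.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[7.6]{CR}, Chuang and Rouquier constructed derived equivalences between
the blocks of the $q$-Schur algebras $\mathcal S_q(d,d)$ which have the same
weight. Thus the Hochschild cohomology of a block depends only on $q$, the
ground field and the weight $w$. For $w=1$ it is known from the work of de la
Pe\~na and Xi \cite{PX}. If the characteristic $p$ is zero or larger than $w$,
the block is derived equivalent to a wreath product \cite{CM}, and Tsukamoto
\cite{Ts} studied its Hochschild cohomology by this means. The same restriction
appears in the work of Benson and Erdmann on Hecke algebras \cite{BE}. For
$w\geq p$ the wreath product has too few simple modules, and the method breaks
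down. We solve the problem additively for all $p$ and $w$, provided that the
order $e$ of $q$ is at least $4$. The answer is Theorem \ref{main}.

We work with the extended zigzag Schur algebra of Kleshchev and Muth \cite{KM},
which is graded. We turn its grading into a cosimplicial degree. The algebra then
becomes a divided power of a cosimplicial algebra, and Donkin's theorem on
invariants of matrices reduces the problem to a computation with cyclic groups.
To return to the $q$-Schur algebra, we prove the Morita equivalence conjectured
in \cite{KM} for $e\geq4$. Here we use the theorem of Evseev and Kleshchev
\cite{EK2} on Hecke algebras and the theorem of Hemmer and Nakano \cite{HN}; the
latter was used in \cite{A} to carry the grading from the Hecke algebra to the
$q$-Schur algebra. For $e=2,3$ our formula is proved for the extended zigzag Schur
algebra, but we do not prove it for the $q$-Schur algebra.

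In characteristic zero, the Hochschild cohomology of symmetric powers was
expressed through powers of the Serre functor by Belmans, Fu and Krug \cite{BFK}.
Eilenberg--Mac Lane spaces occur in Touz\'e's computation of extensions between
polynomial functors \cite{To}, and the cyclic powers of Section 5 are close to
those in Kaledin's Hochschild--Witt complex \cite{Ka}.

\section{Preliminaries I; simplicial methods}

Let $k=\mathbb F_p$. We write $\Gamma^d(M)=(M^{\otimes d})^{\mathfrak S_d}$, so
that $\Gamma^d(M)^*=\Sym^d(M^*)$. The inverse of the Dold--Kan normalization is
denoted by $K$. For $s\geq0$ define
$$
P_s(x,t)=\sum_{d,i}\dim\pi_i\bigl(\Sym^dK(k[s])\bigr)\,x^dt^i.
$$
Only terms with $i\leq ds$ occur. For $s\geq1$ this is the Poincar\'e series of
$H_*(K(\Z,s),k)$, refined by $d$, and it is given by Cartan's computation
\cite{Ca,To}. Namely, define multisets by $\mathcal G_1=\{(1,1)\}$ and the
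following rule. A pair $(d,i)\in\mathcal G_s$ contributes $(d,i+1)$ to
$\mathcal G_{s+1}$ if $i$ is odd. It contributes $(p^ad,p^ai+1)$ and
$(p^{a+1}d,p^{a+1}i+2)$, for all $a\geq0$, if $i$ is even. Then
\begin{equation}\label{cartan}
P_s(x,t)=\prod_{(d,i)\in\mathcal G_s,\ i\text{ odd}}(1+x^dt^i)
\prod_{(d,i)\in\mathcal G_s,\ i\text{ even}}(1-x^dt^i)^{-1}.
\end{equation}

\begin{defn}
A \emph{mixed module} is a simplicial cosimplicial $k$-vector space $Y$, with an
\emph{internal degree} $j\geq0$, whose normalized double complex is finite
dimensional for each $j$. We denote by $H_s(Y)_j$ the homology of the total
complex, where $s$ is the simplicial degree minus the cosimplicial degree. A map
which is bijective on homology is an \emph{equivalence}.
\end{defn}

Duals and tensor products of mixed modules are mixed, and the K\"unneth formula
holds by the Eilenberg--Zilber theorem.

Let $\Xi$ be the double complex over $\Z$ with basis $a_0,\dots,a_L$,
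$b_1,\dots,b_L$, where $a_i$ has (simplicial, cosimplicial) degree $(i,i)$, $b_i$
has degree $(i-1,i)$, and $\partial a_i=b_i=\delta a_{i-1}$. The projection
$\Xi\to\Z a_0$ is a homotopy equivalence of total complexes. Let $C$ be a bounded
chain complex in degrees $\geq0$. If a double complex $N$ vanishes in
cosimplicial degrees $>L$, a chain map $C\to\operatorname{Tot}N$ is the same as a
morphism $C\otimes\Xi\to N$. Such a chain map is therefore realized by a diagram
\begin{equation}\label{roof}
K(C)\longleftarrow K(C\otimes\Xi)\longrightarrow K(N).
\end{equation}
This works in any abelian category. The next lemma goes back to Illusie
\cite[I.4]{Il}.

\begin{lem}\label{sym}
The functors $\Sym^d$ and $\Gamma^d$ preserve equivalences. If $H_*(Y)$ has a
basis of classes of degrees $s_\alpha\geq0$ and internal degrees $j_\alpha$, then
$$
\sum\dim H_s(\Sym^dY)_j\,x^dy^jt^s=\prod_\alpha P_{s_\alpha}(xy^{j_\alpha},t).
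$$
\end{lem}
\begin{proof}
A bounded double complex is a direct sum of squares and zigzags \cite{St}. Hence
an acyclic $Y$ is the sum of one summand with acyclic rows and one with acyclic
columns. Functors preserve simplicial and cosimplicial homotopies, so that
$\Sym^dY$ is acyclic for $d>0$ by the K\"unneth formula. Any equivalence
$Y\to Y'$ becomes surjective after we add an acyclic summand to $Y$. If $Y''$ is
its kernel, then $\Sym^dY$ is filtered by $\Sym^aY''\otimes\Sym^{d-a}Y'$. This
proves the claim for $\Sym^d$, and that for $\Gamma^d$ is dual. For the formula,
apply \eqref{roof} to $C=H_*(Y)$ in each internal degree.
\end{proof}

For an augmented algebra $R$ with augmentation ideal $I$, let $QR=I/I^2$. For
simplicial Hopf algebras, results of the following kind are due to Goerss and
Turner \cite{GT}.

\begin{prop}\label{hopf}
Let $R=\bigoplus_{w\geq0}R^w$ be a simplicial cosimplicial bicommutative Hopf
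algebra, graded by $w$ and by an internal degree, such that $R^0=k$ and each
$R^w$ is a mixed module. Suppose that each term of $R$ is a polynomial algebra,
and that $H_s(QR)=0$ for $s\leq0$. Then $H_*(R)\simeq H_*(\Sym QR)$, compatibly
with all the gradings.
\end{prop}
\begin{proof}
By Lemma \ref{sym} and the $I$-adic filtration, a morphism between termwise
polynomial algebras is an equivalence if it is an equivalence on $Q$. So it
suffices to show that $H_*(I)\to H_*(QR)$ is surjective. Indeed, \eqref{roof}
then gives a map $Y\to I$ such that $Y\to QR$ is an equivalence, and we obtain
equivalences $R\leftarrow\Sym Y\to\Sym QR$.

To prove surjectivity we may grade $R$ by $n=w+j$ alone. We recall graded
Dieudonn\'e theory \cite{Sc}, \cite[\S4]{Go}. Write $n=p^an'$ with $p\nmid n'$,
and let $W(n)=k[x_0,\dots,x_a]$ be the Hopf algebra of Witt vectors, with
$\deg x_i=p^in'$. The functor $\mathbb D_n=\Hom(W(n),-)$ is exact, and there is
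an exact sequence
$$
\mathbb D_{n/p}R\xrightarrow{\ \mathsf F\ }\mathbb D_nR\longrightarrow(QR)_n\longrightarrow0 .
$$
The second map is evaluation at $x_a$. The first is induced by the map
$W(n)\to W(n/p)$ with $x_i\mapsto x_{i-1}^p$, and its source is zero if
$p\nmid n$. As $R$ is reduced, $\mathsf F$ is injective. By induction on $n$, the
normalization of $\mathbb D_nR$ is bounded and $H_s(\mathbb D_nR)=0$ for
$s\leq0$.

Lift a cycle of $(QR)_n$ of degree $s\geq1$ to a chain $u$ of $\mathbb D_nR$.
Its boundary is $\mathsf Fv$ for a cycle $v$. If $s=1$, then $v$ is a boundary
and we may assume $v=0$. Let $C$ be the complex of Hopf algebras $W(n)\to W(n/p)$
in degrees $s$ and $s-1$, where we omit the second term if $v=0$. The pair
$(u,v)$ gives a diagram $K(C)\leftarrow K(C\otimes\Xi)\to R$ of Hopf algebras, in
which the first arrow is an equivalence. Thus we only have to lift the class of
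$x_a\in W(n)$ to a cycle in the simplicial algebra $K(C)$.

If the second term is omitted, $x_a$ is a cycle. Otherwise $s\geq2$, and we have
$d_ix_a=0$ for $i>0$ and $d_0x_a=\eta^p$, where all faces of $\eta$ vanish. The
decomposable element $z=(s_0\eta)^{p-1}(s_0\eta-s_1\eta)$ has the same faces as
$x_a$. Hence $x_a-z$ is the required cycle.
\end{proof}

Let $G$ be a cyclic $p$-group and $M$ a permutation $kG$-module. For $H\leq G$
we write $M_H$ for the coinvariants. The Brauer quotient $M(H)$ is $M^H$ modulo
the traces from proper subgroups; the $H$-fixed elements of a permutation basis
form a basis of it. Direct summands of $M$ are again permutation modules. The
following is standard in the theory of endotrivial complexes \cite{Mi}.

\begin{lem}\label{perm}
Let $Y$ be a bounded complex of finite dimensional permutation $kG$-modules.
\begin{itemize}
\item[(a)] If all $Y(H)$ are acyclic, then $Y$ is contractible.
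\item[(b)] Suppose that the homology of each $Y(H)$ is one dimensional and lies
in degree $-2\nu(H)$, where the integer $\nu(H)\geq0$ does not increase with $H$.
Then $H_{-s}(Y_H)$ is one dimensional for $2\nu(H)\leq s\leq2\nu(1)$, and zero
otherwise.
\end{itemize}
\end{lem}
\begin{proof}
Let $\phi\colon M\to N$ be injective on all Brauer quotients. The norm of $G/H$
maps $M(H)$ onto the socle of the sum of the summands $k[G/H]$ of $M$. Hence the
component of $\phi$ between the summands of this type is split injective. The
components between different types are radical maps, so that $\phi$ is split
injective. By this and the dual statement, a complex whose Brauer quotients have
homology only in degree $0$ is homotopy equivalent to its $H_0$. This proves (a).

For (b), choose a complex representation $V$ with $\dim V^H=\nu(H)$, and let $C$
be the reduced chain complex of the sphere $S^V$. We have just seen that
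$Y\otimes C\simeq k\simeq C^*\otimes C$. So $Y\simeq C^*$ and $Y_H\simeq(C^H)^*$.
In its usual $H$-cell structure, $S^V$ has one fixed cell of dimension $2\nu(H)$
besides the base point, and one non-trivial orbit of cells in each higher
dimension up to $2\nu(1)$. The differentials are augmentations, norms, and
differences of two group elements. They kill the orbit sums modulo $p$.
\end{proof}

\section{Preliminaries II; generalized Schur algebras}

Fix $n\geq w$ and write $\mathbb G(N)=\Gamma^w(M_n(N))$. If $B$ is a finite
dimensional $k$-algebra and $N$ is a $B$-module, then $\mathbb G(B)$ is an
algebra and $\mathbb G(N)$ is a $\mathbb G(B)$-module. The algebra
$\mathbb G(k)$ is the classical Schur algebra.

\begin{lem}\label{tensor}
Let $M$ be a finitely generated projective right $B$-module. Then $\mathbb G(M)$
is projective, and
$\mathbb G(M)\otimes_{\mathbb G(B)}\mathbb G(N)\simeq\mathbb G(M\otimes_BN)$ for
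any left $B$-module $N$.
\end{lem}
\begin{proof}
We may assume that $M$ is free. Then $M_n(M)$ is a sum of copies of the row
module $B^n$, and $\mathbb G(M)$ is a sum of modules
$\bigotimes_i\Gamma^{\alpha_i}(B^n)$ with $\sum\alpha_i=w$. As $n\geq w$, such a
module is $\xi_\alpha\mathbb G(B)$ for a weight idempotent $\xi_\alpha$. Finally,
$\xi_\alpha\mathbb G(N)=\bigotimes_i\Gamma^{\alpha_i}(N^n)$.
\end{proof}

We call a finite dimensional $B$-bimodule \emph{induced} if it is a direct
summand of $B\otimes Y$, for a right $B$-module $Y$. The \emph{cyclic power} of a
bimodule $N$ is $N^{\circ m}=\HH_0(B,N^{\otimes_Bm})$. The cyclic group $C_m$
acts on it by rotation. We put
$$
R^w(B,N)=\HH_0(\mathbb G(B),\mathbb G(N))^*.
$$
This is the space of homogeneous polynomials $\phi$ of degree $w$ on $M_n(N)$
such that $\phi(bx)=\phi(xb)$ holds identically in $b\in M_n(B)$ and $x$.

\begin{prop}\label{donkin}
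Let $N$ be an induced bimodule.
\begin{itemize}
\item[(a)] $\HH_i(\mathbb G(B),\mathbb G(N))=0$ for $i>0$.
\item[(b)] $R^w(B,N)$ does not depend on $n\geq w$, and
$R(B,N)=\bigoplus_wR^w(B,N)$ is a polynomial algebra and a bicommutative Hopf
algebra.
\item[(c)] The part of degree $m$ of $QR(B,N)$ is dual to $(N^{\circ m})_{C_m}$.
\end{itemize}
The structures in {\rm(b)} and {\rm(c)} are natural in the pair $(B,N)$.
\end{prop}
\begin{proof}
We first give the natural definitions. The transition maps in $n$ are
restrictions to a corner, and the coproduct is $\phi\mapsto\phi(x\oplus x')$. It
is cocommutative because $\phi$ is invariant under conjugation. For $\phi$ of
degree $m$ we put
$$
\langle\phi,x_1\otimes\dots\otimes x_m\rangle
=\phi(E_{12}x_1+E_{23}x_2+\dots+E_{m1}x_m).
$$
Invariance under the diagonal torus shows that this is multilinear, and that it
vanishes if $\phi$ is decomposable. Taking for $b$ diagonal matrices over $B$ and
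permutation matrices, we see that it factors through $(N^{\circ m})_{C_m}$.

All the assertions pass to direct summands, so let $N=B\otimes Y$. By Lemma
\ref{tensor}, $\mathbb G(B)$ is projective over $\mathbb G(k)$ and
$\mathbb G(N)=\mathbb G(B)\otimes_{\mathbb G(k)}\mathbb G(Y)$. Hence
$$
\HH_*(\mathbb G(B),\mathbb G(N))=\HH_*(\mathbb G(k),\mathbb G(Y)).
$$
Also $N^{\circ m}=Y^{\otimes m}$. So we may assume $B=k$. Then $\mathbb G(Y)$ is
a sum of tensor products of bimodules $\Gamma^a(M_n(k))$. By the Cauchy
filtration, and the fact that tensor products preserve Weyl filtrations, it is
filtered by outer tensor products of a left and a right Weyl module. The higher
$\Tor$ groups between Weyl modules vanish, and (a) follows.

Now $R(k,Y)$ is the stable ring of invariants of matrices $x_y$, where $y$ runs
through a basis of $Y$. By Donkin's theorem \cite{Do,DP}, it is stable in degrees
$\leq n$ and is the polynomial algebra on the elements
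$\operatorname{tr}\Lambda^a(x_\gamma)$. Here $a\geq1$, and $x_\gamma$ is the
product along a primitive word $\gamma$, taken up to rotation. The words
$\gamma^a$ of length $m$ form a basis of $(Y^{\otimes m})_{C_m}$. Expanding in
principal minors, we see that $\operatorname{tr}\Lambda^a(x_\gamma)$ pairs to
$\pm1$ with $\gamma^a$ and to $0$ with the other basis elements. This proves (b)
and (c).
\end{proof}

Let $e\geq2$. The \emph{extended zigzag algebra} $A$ is given by the quiver
$0\rightleftarrows1\rightleftarrows\dots\rightleftarrows e-1$ and the following
relations. Paths of length three vanish, paths of length two which are not cycles
vanish, cycles of length two at the same vertex are equal, and the cycle at $0$
vanishes. It is defined over $\Z$, and the internal degree is the length. Let
$E=A_0$ be the span of the vertex idempotents $e_i$, and let $f=1-e_0$. Then
$Z=fAf$ is the \emph{zigzag algebra}, which is symmetric. We grade the bimodule
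$D=A^*$ by $D_j=(A_{2-j})^*$. Then $Df\simeq Af$, $fD\simeq fA$ and
$fDf\simeq Z$.

We denote the simple modules by $L_i$ and the internal shift by
$\langle1\rangle$. The standard module $\Delta_i$ has head $L_i$ and radical
$L_{i+1}\langle1\rangle$, where $L_e=0$. We write $D^m$ for the $m$-th derived
tensor power of $D$ over $A$.

\begin{lem}\label{zigzag}
We have the following over $k$.
\begin{itemize}
\item[(a)] $D\Lot_AL_0\simeq L_0\langle2e\rangle[2e-2]$.
\item[(b)] $Af\otimes_ZfA\simeq D$, and $\Tor^Z_i(Af,fA)=0$ for $0<i<2e-3$.
\item[(c)] $\HH_*(A,D^m)$ vanishes in internal degrees $>2em$, for $m\geq1$.
\end{itemize}
\end{lem}
\begin{proof}
The minimal projective resolution of $De_0$ is
\begin{multline*}
0\to Ae_0\langle2e\rangle\to Ae_1\langle2e-1\rangle\to\dots\to Ae_{e-1}\langle e+1\rangle\\
\to Ae_{e-1}\langle e-1\rangle\to\dots\to Ae_1\langle1\rangle,
\end{multline*}
and that of $e_0D$ is similar. This gives (a). After we multiply by $f$, the
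terms of degrees $0,\dots,2e-3$ begin a projective resolution of $fAe_0$ over
$Z$. This gives (b).

The modules $L_i$ and $\Delta_i$ have resolutions
$$
\Delta_{e-1}\langle e-1-i\rangle\to\dots\to\Delta_i\quad\text{and}\quad
Ae_0\langle i\rangle\to\dots\to Ae_i .
$$
So the minimal bimodule resolution of $A$ is generated in internal degrees
$\leq2e-2$. Next, $De_0$ and $Ae_0$ are extensions of $L_1\langle1\rangle$ with
$L_0\langle2\rangle$ and $L_0$, respectively. By (a) and induction, the homology
of $D^m$ lies in internal degrees $\leq2e(m-1)+2$. This gives (c).
\end{proof}

Let $M=M_0\oplus M_1\oplus M_2$ be a graded free $\Z$-module of finite rank. We
let $\mathfrak S_w$ act on $M^{\otimes w}$ with Koszul signs, and we denote the
shuffle product by $*$. Put
$$
\mathbb T(M)=\sum_{a+b+c=w}\Gamma^a(M_0)*M_1^{*b}*M_2^{*c}\subseteq(M^{\otimes w})^{\mathfrak S_w}.
$$

\begin{defn}
The \emph{extended zigzag Schur algebra} of \cite{KM} is $S=\mathbb T(M_n(A))$.
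We denote its idempotent $f^{\otimes w}$ by $f$ again, and we put
$T=fSf=\mathbb T(M_n(Z))$.
\end{defn}

By \cite[Theorem A]{EK1}, $T$ is the Turner double of type $A_{e-1}$. The parity
automorphisms of $A$, $Z$, $S$ and $T$ are inner, as they are given by
$\sum(-1)^ie_i$ and its tensor power. So twisting a bimodule by parity does not
change its isomorphism class. The natural pairing divided by $w!$ is perfect
between $\mathbb T(M_n(D))$ and $S$, as we see on monomials. Hence
$\mathbb T(M_n(D))\simeq S^*$ as bimodules.

Let $U$ be the cosimplicial group with $U^a=\ker(\Z^{\{0,\dots,a\}}\to\Z)$, and put
$$
\un M=M_0\oplus(M_1\otimes U)\oplus(M_2\otimes\Lambda^2U).
$$
The exterior product makes $\un A$ a cosimplicial algebra and $\un D$ a bimodule
over it. We call a graded cosimplicial module \emph{pure} if its part of internal
degree $j$ has cohomology only in degree $j$.

\begin{prop}\label{pure}
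$\Gamma^w(\un M)$ is pure, and its cohomology is $\mathbb T(M)$, compatibly with
products. In particular, $\mathbb G(\un A)$, $\mathbb G(\un Z)$ and
$\mathbb G(\un D)$ have cohomology $S$, $T$ and $S^*$, over $\Z$ and over $k$.
\end{prop}
\begin{proof}
Use the basis $u_i=\varepsilon_i-\varepsilon_0$ of $U^a$. We normalize by dividing
out the images of the cofaces $d^1,\dots,d^a$, and this leaves the monomials
which involve all of $u_1,\dots,u_a$. Thus $\Lambda^jU$ has normalization
$\Z[-j]$, and $\un M^{\otimes w}$ is pure with cohomology $M^{\otimes w}$, Koszul
signs included. The module $\Gamma^w(\un M)$ is the sum of the modules
$$
\Gamma^a(M_0)\otimes\Gamma^b(M_1\otimes U)\otimes\Gamma^c(M_2\otimes\Lambda^2U).
$$
The d\'ecalage formulas \cite[I.4.3.2]{Il} say that
$L\Sym^b(N[1])\simeq\Lambda^b(N)[b]$ and $L\Sym^c(N[2])\simeq\Gamma^c(N)[2c]$ for
free $N$. By duality, $\Gamma^w(\un M)$ is pure with free cohomology. This
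cohomology embeds in $M^{\otimes w}$, since it does so rationally. In a
normalized monomial of internal and cosimplicial degree $j$, each $u_i$ occurs
exactly once. So no factor of positive degree is repeated, and the monomial is a
shuffle product of an element of $\Gamma^a(M_0)$ and single factors. Hence the
image is $\mathbb T(M)$.
\end{proof}

Tensor products of pure modules over $k$ or over $E$ are pure. So we may compute
the homology of a bar complex made of pure modules by taking the cosimplicial
cohomology first. A class of bar degree $i$ and internal degree $j$ then has
total degree $i-j$. In a Hochschild complex the last face acquires a Koszul sign.
This is a twist by a power of the parity automorphism, and we may ignore it.

\section{Rouquier blocks}

Let $F$ be a field of characteristic $p$, and let $q\in F^\times$ have order $e$.
In this section we suppose $e\geq4$, and we identify $S_F$ with a block of a
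$q$-Schur algebra.

The \emph{size vector} of a multipartition
$\lambda=(\lambda^0,\dots,\lambda^{e-1})$ of $w$ is $(w_0,\dots,w_{e-1})$, where
$w_i=|\lambda^i|$. We fix a total order on the multipartitions which compares
the size vectors lexicographically, and refines componentwise dominance when
they are equal. By \cite{KM}, $S$ is split quasi-hereditary over $\Z$ for this
order, and it has an anti-involution which fixes the simple modules. Over $\C$,
its standard module $\Delta(\lambda)$ is the tensor product of the Schur functors
of shapes $\lambda^i$ applied to the superspaces $\C^n\otimes\Delta_i$. Hence the
$T$-module $X(\lambda)=f\Delta(\lambda)$ has the character
\begin{equation}\label{char}
\prod_{i=0}^{e-1}s_{\lambda^i}(\mathbf x_i\,|\,\mathbf x_{i+1})
\end{equation}
with respect to the weight idempotents. The factors are supersymmetric Schur
functions, $\mathbf x_i$ consists of $n$ variables for $0<i<e$, and $\mathbf x_0$
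and $\mathbf x_e$ are empty.

\begin{lem}\label{faithful}
The functor $M\mapsto fM$ preserves $\Hom$ and $\Ext^1$ between
$\Delta$-filtered $S_F$-modules.
\end{lem}
\begin{proof}
We compute $\Tor^T_*(Sf,fS)$ over $k$. Let $B$ be the two-sided bar construction
of $\un Af$, $\un Z$ and $f\un A$ over $E$. By Proposition \ref{pure} and Lemma
\ref{tensor},
$$
\Tor_i^T(Sf,fS)_j\simeq H_{i-j}(\mathbb G(B))_j .
$$
The map $B\to\un D$ is surjective. By Lemma \ref{zigzag}(b), its kernel $B'$ has
$H_{i-j}(B')_j=0$ unless $2e-3\leq i\leq j$. We apply Lemma \ref{sym} to the dual
of $M_n(B')$. Since $P_s$ has no terms $x^dt^l$ with $l>ds$, we get
$H_{i-j}(\Gamma^aM_n(B'))_j=0$ for $a>0$ and $i<2e-3$. Now $\mathbb G(B)$ is
filtered by $\Gamma^aM_n(B')\otimes\Gamma^{w-a}M_n(\un D)$. Therefore
$$
Sf\otimes_TfS\simeq S^*\quad\text{and}\quad\Tor_i^T(Sf,fS)=0\ \text{ for }0<i<2e-3.
$$
Thus $Sf\simeq S^*f$ is projective and injective, and $S^*$ has a projective
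resolution whose first $2e-2$ terms lie in $\operatorname{add}(Sf)$. So $S_F$ has
dominant dimension at least $2e-2$. By Fang and Koenig \cite{FK}, this implies,
for a split quasi-hereditary algebra with such an anti-involution, that
$M\mapsto fM$ preserves $\Ext^i$ between $\Delta$-filtered modules for
$0\leq i\leq e-3$.
\end{proof}

Choose an $e$-core whose abacus has at least $2w$ more beads on each runner than
on the runner to its left. We number the runners from the right by
$0,\dots,e-1$, and we label the partitions in its block of weight $w$ by their
$e$-quotients. Our total order refines dominance of these partitions. To see
this, compare the sums $\sum_\beta\max(\beta-c,0)$ over the beta numbers. For $c$
between the regions in which two runners are disturbed we get dominance of the
size vectors. If these are equal, the values of $c$ inside a region give
dominance of the corresponding components.

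Let $\mathcal B$ be the $\Z$-form of this Rouquier block of the Hecke algebra
which is given by the cyclotomic Khovanov--Lauda--Rouquier algebra. We use the
following known facts.
\begin{itemize}
\item[(1)] $\mathcal B$ is cellular for the dominance order. Over a field, its
cell modules $\mathrm{Sp}(\lambda)$ are the Specht modules \cite{HM,Li}.
\item[(2)] $\mathcal B$ is Morita equivalent to $T$ \cite[Theorem A]{EK2}. By the
construction of the equivalence, the projective $T$-modules cut out by weight
idempotents are induced from the core by products of Gelfand--Graev divided power
monomials. An entry $a$ of the weight at the vertex $i$ contributes a monomial
which adds $a$ nodes in all possible ways, as a horizontal strip in $\lambda^i$
and a vertical strip in $\lambda^{i-1}$; see \cite[\S5]{EK2} and
\cite{LM}.\footnote{We use the symmetry $i\mapsto e-i$ of $Z$ to match the
numbering of the vertices with that of the runners.} By Pieri's rule,
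$\mathrm{Sp}(\lambda)$, viewed as a $T$-module, has the character \eqref{char}.
\item[(3)] In the corresponding block of the $q$-Schur algebra over $\C$, no
composition factor of the radical of a Weyl module has the same size vector as
the head \cite{LM,VV}.
\item[(4)] As $e\geq4$, the Schur functor is an exact equivalence from the Weyl
filtered modules to the Specht filtered modules \cite{HN}.
\end{itemize}

\begin{lem}\label{specht}
We have $\mathrm{Sp}(\lambda)_F\simeq X(\lambda)_F$ for all $\lambda$.
\end{lem}
\begin{proof}
The left module $T$ has two filtrations by pure sublattices, indexed by our total
order with the largest $\lambda$ at the bottom. Their layers are
$X(\lambda)^{\oplus a_\lambda}$ and $\mathrm{Sp}(\lambda)^{\oplus a_\lambda}$,
where $a_\lambda>0$ is the common rank of the two modules. We show that they
coincide over $\C$. They then coincide over $\Z$, and the lemma follows from the
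Krull--Schmidt theorem; compare \cite[\S4.2]{Ro}.

Over $\C$, $T$ is Morita equivalent to $M_n(Z)^{\otimes w}\rtimes\mathfrak S_w$.
The restriction of $X(\lambda)$ to the tensor power is a sum of outer tensor
products in which $\C^n\otimes f\Delta_i$ occurs $w_i$ times. We have
$\operatorname{End}(f\Delta_i)=\C$, and $\Hom(f\Delta_i,f\Delta_j)=0$ for $i<j$.
Hence the $X(\lambda)$ with a given size vector have only scalar endomorphisms,
and there are no maps between distinct ones. Call the multidegree
$(t_1,\dots,t_{e-1})$ of the character of a simple module its \emph{type}. The
restriction also shows the following.
\begin{itemize}
\item[(i)] The composition factors of $X(\lambda)$ have $t_1\geq w_0$, and those
in the socle have $t_1=w_0$.
\item[(ii)] The head of $X(\lambda)$ has type $(w_0+w_1,w_2,\dots,w_{e-1})$, and
no composition factor has a lexicographically larger type.
\end{itemize}
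By (2), $\mathrm{Sp}(\lambda)$ has the same composition factors as $X(\lambda)$.

Let $J_a$ and $J_a'$ be the terms of the first and the second filtration which
are given by $w_0\geq a$. By (i), the socle of $T/J_a$ has no composition factor
in common with $J'_a$. So $J_a'\subseteq J_a$, and they are equal by dimension.
In $J_a/J_{a+1}$, consider the terms given by a lower bound on the size vector.
By (ii), the term of the first filtration is generated by weight spaces whose
types do not occur in the quotient by the term of the second. So these terms are
equal, too.

It remains to consider the layer with a fixed size vector. There are no
extensions between the $\Delta(\lambda)$ with this size vector, nor between the
$\mathrm{Sp}(\lambda)$, by (3) and (4). So the layer is both a direct sum of the
indecomposable modules $X(\lambda)$ and a direct sum of the indecomposable
modules $\mathrm{Sp}(\lambda)$. The characters \eqref{char} are distinct. Indeed,
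as $e\geq3$, factors with different $i$ are polynomials in algebraically
independent families of super power sums, so that they are coprime. Thus
$\mathrm{Sp}(\lambda)\simeq X(\lambda)$ over $\C$. The isotypic components of the
layer are unique, and the filtrations coincide.
\end{proof}

\begin{prop}\label{morita}
If $e\geq4$, then every block of weight $w$ of $\mathcal S_q(d,d)$ over $F$ is
derived equivalent to $S_F$.
\end{prop}
\begin{proof}
By Lemmas \ref{faithful} and \ref{specht} and by (4), the exact category of
$\Delta$-filtered $S_F$-modules is equivalent to that of Weyl filtered modules in
the Rouquier block. On both sides, the projective objects are the projective
modules. So the two algebras are Morita equivalent. The other blocks are reached
by \cite[7.6]{CR}.
\end{proof}

\section{Hochschild cohomology}

In this section $e\geq2$ is prime to $p$, and we work over $k$. Let
$\mathcal P\to\un D$ be the bar resolution, whose terms are the induced bimodules
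$\mathcal P_b=\un A^{\otimes_E(b+1)}\otimes_E\un D$. We put $R=R(\un A,\mathcal P)$.
In internal degree $j$, a normalized monomial has simplicial and cosimplicial
degrees at most $j$. So each $R^w$ is a mixed module.

\begin{lem}\label{reduce}
We have $\dim\HH^i(S)=\sum_j\dim H_{j-i}(R^w)_j$.
\end{lem}
\begin{proof}
The space $\HH^i(S)$ is dual to $\HH_i(S,S^*)$. By Proposition \ref{pure}, the
part of internal degree $j$ of the latter is the homology in total degree $i-j$
of the Hochschild complex of $\mathbb G(\un A)$ with coefficients in
$\mathbb G(\un D)$. In each cosimplicial degree, $\mathcal P\to\un D$ is a
homotopy equivalence of simplicial vector spaces. Hence $\mathbb G(\mathcal P)$
resolves $\mathbb G(\un D)$, and we apply Proposition \ref{donkin}(a).
\end{proof}

By Proposition \ref{donkin}(c), we have to study the cyclic powers
$\mathcal P^{\circ m}$. They are spanned by closed words, which have even
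internal degree. Let $Y(m,r)$ be the part of internal degree $2r$. We define
$Y_Z(m,r)$ in the same way, with $Z$ in place of both $A$ and $D$. This is the
part of internal degree $2r$ in the $m$-fold edgewise subdivision \cite{BHM} of
the cyclic bar construction of $\un Z$ over $E$. As $fDf=Z$, we have a $C_m$-map
$Y_Z(m,r)\to Y(m,r)$.

Each term of $Y(m,r)$ has a basis of closed words which is permuted by $C_m$. The
words fixed by the subgroup $C_d$ are the $d$-th powers of the words in
$Y(m/d,r/d)$; there are none unless $d\mid r$. This has two consequences.
\begin{itemize}
\item[(B)] If $d$ is a power of $p$, then $y\mapsto y^{\otimes d}$ is a natural
isomorphism from $Y(m/d,r/d)$ to the Brauer quotient of $Y(m,r)$ at $C_d$.
\item[(L)] If $d$ is prime to $p$, then the alternating sum of the Brauer
characters of the homology of $Y(m,r)$, evaluated at an element of order $d$, is
the Euler characteristic of $Y(m/d,r/d)$.
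\end{itemize}
For (L), note that the characters of the normalized terms are universal linear
combinations of those of the unnormalized terms. The same statements hold for the
other complexes of closed words below. We apply Lemma \ref{perm} to a cyclic
group after taking coinvariants under its $p'$-part. This is exact and commutes
with Brauer quotients.

\begin{lem}\label{serre}
Let $X$ be the path algebra of a quiver of type $A_{e-1}$, and let $r\geq1$. Then
$\HH_*(X,(X^*)^{\Lot r})$ is one dimensional and lies in degree
$r+1-2\lceil r/e\rceil$ if $e\nmid r$. It has dimension $e-1$ and lies in degree
$r-2r/e$ if $e\mid r$.
\end{lem}
\begin{proof}
The statement is invariant under derived equivalence, and the $e$-th derived
tensor power of $X^*$ is $X[e-2]$ by \cite{MY}. So we may assume that $0<r<e$ and
that the orientation is linear. Let $M(a,b)$ be the indecomposable module with
support $[a,b]$, the projective ones being $M_j=M(1,j)$. The Auslander--Reiten
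quiver shows that the functor $\sigma=X^*\Lot_X-$ satisfies
$$
\sigma^rM_j=\begin{cases}M(j-r+1,e-r)[r-1]&(r\leq j),\\
M(e-r+1,e-r+j)[r-2]&(r>j).\end{cases}
$$
The Hochschild homology is that of the cone of
$$
\bigoplus_j\Hom^*(M_{j+1},\sigma^rM_j)\longrightarrow\bigoplus_j\Hom^*(M_j,\sigma^rM_j).
$$
The $j$-th summand maps to the $j$-th and the $(j+1)$-th summands. The first
component is an isomorphism whenever its source and target are nonzero. If
$2r\leq e$, the nonzero summands lie in degree $r-1$, and they are given by
$r\leq j<e-r$ on the left and $r\leq j\leq e-r$ on the right. If $2r>e$, they lie
in degree $r-2$, and they are given by $e-r\leq j<r$ on the left and $e-r<j<r$ on
the right. In both cases the cone is $k[r-1]$.
\end{proof}

\begin{defn}
For $m,r\geq1$, let $g$ be the largest power of $p$ which divides both $m$ and
$r$, and put
$$
I(m,r)=\Bigl\{s\in\Z\ \Big|\ 2\Bigl\lceil\frac r{eg}\Bigr\rceil\leq s\leq2\Bigl\lceil\frac re\Bigr\rceil\Bigr\}.
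$$
\end{defn}

\begin{prop}\label{circle}
Let $r\geq1$. If $e\mid r$, then $Y_Z(m,r)_{C_m}$ is acyclic. Otherwise its
homology has a basis which consists of one class of degree $-s$ and one of degree
$1-s$ for each $s\in I(m,r)$.
\end{prop}
\begin{proof}
We adapt the usual decomposition of the cyclic bar construction of a square zero
extension. Write $Z=X\oplus M$, where $X$ is spanned by the idempotents and the
arrows from odd to even vertices, and $M$ is spanned by the remaining paths. Then
$X$ is a path algebra, $M^2=0$ and $M\simeq X^*$. A closed word has internal
degree $2r$ exactly when it has $r$ letters from $M$.

Let $N\to\un M$ be the two-sided bar resolution over $E$ by projective
$\un X$-bimodules, and put $Z'=\un X\oplus N$ with $N^2=0$. This adds one
simplicial direction, which we include in the total complexes. The cyclic bar
construction of $Z'$ over $E$ maps to that of $\un Z$ over $E$ and to that of
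$Z'$ over $\un X$. The first map is an equivalence. So is the second in positive
internal degree, because the positive tensor powers of $N$ over $\un X$ are
projective bimodules. By (B) and Lemma \ref{perm}(a), both remain equivalences
after $m$-fold subdivision and passage to $C_m$-coinvariants.

In the cyclic bar construction over $\un X$, the part with $r$ factors $N$ is
$$
\tilde k[\Sigma]\otimes_{kC_r}N^{\circ r}.
$$
Here $\Sigma_b$ consists of a base point and the cyclically ordered $r$-tuples of
distinct elements of $\Z/(b+1)$, and $\tilde k[\Sigma]$ is its reduced span. The
realization of $\Sigma$ is the one point compactification of the space of
cyclically ordered $r$-tuples of distinct points of the circle $\mathbb S=\mathbb R/\Z$.
Lift such a tuple to $\theta_1<\dots<\theta_r<\theta_1+1$, and record the mean
and the gaps. This gives $|\Sigma|\simeq\mathbb S_+\wedge S^{r-1}$. The group
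$C_m$ of the subdivision rotates $\mathbb S$. The generator of $C_r$ rotates
$\mathbb S$ by $1/r$ and permutes the gaps. Put
$$
V_r=\tilde C_*(S^{r-1})\otimes\operatorname{Tot}(N^{\circ r}).
$$
We conclude that $Y_Z(m,r)_{C_m}$ has the homology of
$C_*(\mathbb S/C_m)\otimes_{kC_r}V_r$. The group $C_r$ acts on the circle
$\mathbb S/C_m$ with kernel $C_{\gcd(m,r)}$. So this complex is the cone of
$1-\tau$ on $(V_r)_{C_{\gcd(m,r)}}$, for a generator $\tau$ of $C_r$.

The fixed set of $C_d$ in $S^{r-1}$ is $S^{r/d-1}$. Hence (B) and (L) relate
$V_r$ to $V_{r/d}$. By purity, the homology of $V_r$ is that of Lemma
\ref{serre}, shifted by $(r-1)-2r$. So it is one dimensional and lies in degree
$-2\lceil r/e\rceil$ if $e\nmid r$. It has dimension $e-1$ and lies in a single
odd degree if $e\mid r$.

Let $G'$ be the $p'$-part of $C_r$. Since $1-\tau$ is invertible on modules
without $G'$-invariants, we may replace $V_r$ by $(V_r)_{G'}$. If $e\mid r$, then
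(L) shows that $G'$ acts on the homology of $V_r$ by the reduced regular
representation of its quotient $C_e$. This also holds for the Brauer quotients
$V_{r/p^a}$, because $p\nmid e$. So $(V_r)_{G'}$ is contractible by Lemma
\ref{perm}(a). If $e\nmid r$, then (L) shows that $G'$ acts trivially on the
homology of all these Brauer quotients. By Lemma \ref{perm}(b), the coinvariants
under $C_g$ have one class in degree $-s$ for each $s\in I(m,r)$. The element
$\tau$ acts on them through a $p$-group, hence trivially. The result follows.
\end{proof}

\begin{prop}\label{cyclic}
Let $m,r\geq1$.
\begin{itemize}
\item[(a)] If $r<em$, then $Y(m,r)_{C_m}$ has the same homology as $Y_Z(m,r)_{C_m}$.
\item[(b)] If $r=em$, then its homology has a basis which consists of one class
of degree $-s$ for each $s\in I(m,r)$.
\item[(c)] If $r>em$, then it is acyclic.
\end{itemize}
\end{prop}
\begin{proof}
By purity, the map $Y_Z(m,r)\to Y(m,r)$ induces on homology the part of internal
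degree $2r$ of
$$
\HH_*(Z,Z)=\HH_*(Z,fD^mf)\longrightarrow\HH_*(A,D^m),
$$
shifted by $-2r$. The cone computes $\HH_*(A,D^m\Lot_A\bar A)$, where $\bar A$ is
the cone of $Af\Lot_ZfA\to A$. The homology of $\bar A$ is killed by $f$ on both
sides. It lies in internal degrees $\geq0$, and in internal degree $0$ it is $k$.
By Lemma \ref{zigzag}(a), the homology of $D^m\Lot_A\bar A$ lies in internal
degrees $\geq2em$, and in internal degree $2em$ it is $k[2em-2m]$, supported at
the vertex $0$ on both sides. The same then holds for its Hochschild homology.

Thus the map is an equivalence for $r<em$. For $r>em$, the module $Y(m,r)$ is
acyclic by Lemma \ref{zigzag}(c). Both inequalities are preserved when we divide
$m$ and $r$ by $d$. So (a) and (c) follow from (B) and Lemma \ref{perm}(a).

By Proposition \ref{circle}, applied to $Y_Z(1,em)$, the space $\HH_*(Z,Z)$
vanishes in internal degree $2em$. Hence the homology of $Y(m,em)$ is one
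dimensional and lies in degree $-2m$, for every $m$. By (L), the $p'$-part of
$C_m$ acts trivially on it. Now (b) follows from (B) and Lemma \ref{perm}(b).
\end{proof}

For $m\geq1$ we abbreviate $P_s^{m,r}=P_s(x^mt^{2r},t^{-1})$, and we put
$$
\Phi_m(x,t)=\frac1{(1-x^m)^{e-1}}
\prod_{s\in I(m,em)}P_s^{m,em}
\prod_{\substack{0<r<em\\ e\nmid r}}\ \prod_{s\in I(m,r)}P_s^{m,r}P_{s-1}^{m,r}.
$$
By \eqref{cartan}, this is an explicit power series which depends only on $e$ and
$p$. We can now state our main theorem.

\begin{thm}\label{main}
Let $F$ be a field of characteristic $p>0$, and let $q\in F^\times$ have finite
order $e\geq4$. Let $B$ be a block of weight $w$ of the $q$-Schur algebra
$\mathcal S_q(d,d)$ over $F$. Then $\dim_F\HH^i(B)$ is the coefficient of
$x^wt^i$ in
$$
\prod_{m\geq1}\Phi_m(x,t).
$$
For the extended zigzag Schur algebra $S_F$, the same formula holds for every
$e\geq2$ which is prime to $p$.
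\end{thm}
\begin{proof}
Hochschild cohomology is invariant under derived equivalence and commutes with
field extension. By Proposition \ref{morita}, it suffices to treat $S$ over $k$.

The part $R_0$ of internal degree $0$ is a Hopf algebra retract of $R$. So
$R\simeq R_0\otimes R'$, where $R'$ is termwise polynomial and $QR'$ is the part
of $QR$ of positive internal degree. The factor $R_0=R(E,D_0)$ is constant. By
Proposition \ref{donkin}, it is a polynomial algebra with $e-1$ generators in
each degree $m\geq1$.

The part of $QR'$ of degree $m$ and internal degree $2r$ is dual to
$Y(m,r)_{C_m}$. Its homology is given by Propositions \ref{circle} and
\ref{cyclic}, and it lies in positive degrees. So Proposition \ref{hopf} applies
to $R'$. By Lemma \ref{sym}, each class of degree $s$ in this part contributes
the factor $P_s(x^my^{2r},t)$ to the series $\sum\dim H_l(R^w)_j\,x^wy^jt^l$. By
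Lemma \ref{reduce}, we obtain the series of Hochschild cohomology by substituting
$(t,t^{-1})$ for $(y,t)$.
\end{proof}

For $p>w$ the answer does not depend on $p$. We call it the \emph{generic} value.
The theorem locates the first degree in which the characteristic is visible.

\begin{cor}
In Theorem \ref{main}, suppose $w\geq p$, and let $r_0$ be the least multiple of
$p$ which is larger than $e$. Put $i_0=2r_0-2\lceil r_0/e\rceil+1$. Then
$\dim\HH^i(B)$ is equal to the generic value for $i<i_0$, and it is larger for
$i=i_0$.
\end{cor}
\begin{proof}
The generic series is obtained by replacing $I(m,r)$ with its largest element and
$\mathcal G_s$ with $\{(1,s)\}$. The set $I(m,r)$ has further elements exactly
when $p$ divides $m$ and $r$, and $r>e$. They contribute from the degree
$2r-2\lceil r/e\rceil+1$ on. The least such degree is $i_0$, and it is attained
for $(m,r)=(p,r_0)$. The multiset $\mathcal G_s$ has further elements only for
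$s\geq3$, which forces $r>e$. They contribute in degrees at least
$p(2r-s)\geq p(2e-2)$, and this exceeds $2(e+p)-5\geq i_0$.
\end{proof}

\section{Examples}

Let $w=1$. Then $I(1,r)=\{2\}$ for $1\leq r\leq e$, and the Poincar\'e polynomial
of $\HH^*(B)$ is
$$
e+t+t^2+\dots+t^{2e-2}.
$$
This agrees with \cite{PX}.

Let $e=4$ and $w=2$. Here $p$ is odd, so that we get the generic values.
$$
\begin{array}{c|ccccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\dim\HH^i(B)&14&5&5&6&7&7&7&4&4&3&2&2&2
\end{array}
$$
The first entry is the number of partitions in the block.

Finally, let $e=4$, $p=3$ and $w=3$. This is the case of the principal block of
$\mathcal S_q(12,12)$ over $\mathbb F_9$, where the weight reaches the
characteristic. The relevant sets $I(m,r)$ with more than one element are
$$
I(3,6)=\{2,3,4\},\qquad I(3,9)=I(3,12)=\{2,3,4,5,6\}.
$$
Hence the Poincar\'e polynomial exceeds the generic one by
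$$
(1+t)(t^9+t^{10})+(1+t)(t^{13}+t^{14}+t^{15}+t^{16})+(t^{19}+t^{20}+t^{21}+t^{22}).
$$
In particular, the first additional class lies in degree $i_0=9$.

\end{document}
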